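\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of finite point blowup for critical gKdV]
{A short proof of finite point blowup with a continuum of rates for the critical gKdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martel and Pilod proved that, for every $\nu\in(\frac37,\frac12)$, the quintic generalized Korteweg--de Vries equation has an $H^1$ solution which concentrates a soliton at the origin as $t\downarrow0$, at the rate $t^{-\nu}$, and leaves a prescribed power-like residue.

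We give a short proof of this theorem. The approximate solution is the soliton plus a single corrector, and only the scale and the position are modulated. The error is estimated on the whole line by one energy-virial functional. This global estimate allows the conservation of energy to take the place of a third modulation parameter. The only external inputs are the Cauchy theory and classical properties of the linearized operator.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setting}
This article concerns the mass critical generalized Korteweg--de Vries equation (gKdV)
\begin{equation}\label{kdv}
\partial_tu+\partial_x(\partial_x^2u+u^5)=0,\qquad (t,x)\in\RR\times\RR .
\end{equation}
We use two facts from the Cauchy theory of Kenig, Ponce and Vega \cite{KPV}.
\begin{enumerate}
\item[(C1)] Data in $H^1$ generate a maximal solution, continuous in $H^1$, whose $H^1$ norm is unbounded near any finite endpoint of its lifespan. The mass $\int u^2$ and the energy $E(u)=\frac12\int u_x^2-\frac16\int u^6$ are conserved. If the data lie in every $H^k$, the solution is $\cC^1$ in time with values in every $H^k$.
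\item[(C2)] Let $u_n$, $u$ be solutions on a compact interval $I$, uniformly bounded in $H^1$. If $u_n(t)\to u(t)$ in $L^2$ for one $t\in I$, then the same holds for all $t\in I$. (This is the continuity of the flow in $H^{1/2}$, combined with interpolation.)
\end{enumerate}

The ground state $Q(y)=(3\sech^2(2y))^{1/4}$ satisfies $Q''+Q^5=Q$ and $E(Q)=0$. It generates the solitons $\lambda^{-1/2}Q((x-\lambda^{-2}t)/\lambda)$. Solutions with mass below that of $Q$ are global \cite{We83}. Slightly above this mass, blowup occurs by concentration of a soliton \cite{Me01,MM02}. Martel, Merle and Rapha\"el described a stable regime with rate $t^{-1}$, where $t$ is the distance to the blowup time \cite{MMR1}. Other rates $t^{-\nu}$ with $\nu>\frac12$ were obtained in \cite{MMR3,Man}.

A soliton of scale $t^\nu$ travels at speed $t^{-2\nu}$, so it can concentrate at a finite point only if $\nu<\frac12$. Martel and Pilod found the first such solution, with $\nu=\frac25$ \cite{MP24}, and then reached all $\nu\in(\frac37,\frac12)$ \cite{MP26}. Our purpose is to give a much shorter proof of the latter result.

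\subsection{Main result}
The blowup takes place at $(t,x)=(0,0)$ and the solution is defined for $t>0$.

\begin{theorem}[{\cite[Theorem 1.1]{MP26}}]\label{th}
Let $\nu\in(\frac37,\frac12)$, $\alpha=\frac{3\nu-1}{2-4\nu}$ and $\delta>0$. There exist $T_0>0$ and a solution $u\in\cC((0,T_0],H^1(\RR))$ of \eqref{kdv} such that
\[
u(t,x)=\frac1{t^{\nu/2}}\,Q\Bigl(\frac{x-\sigma(t)}{t^\nu}\Bigr)+r(t,x),\qquad \lim_{t\downarrow0}\sigma(t)=0,
\]
where, for a constant $C_\alpha$ independent of $\delta$,
\[
\sup_{t\in(0,T_0]}\|r(t)\|_{L^2}\le C_\alpha\delta^\alpha,\qquad \lim_{t\downarrow0}t^\nu\|\partial_xr(t)\|_{L^2}=0 .
\]
In particular, $t^\nu\|\partial_xu(t)\|_{L^2}\to\|Q'\|_{L^2}$ as $t\downarrow0$. Moreover, $r(t)$ converges in $L^2$ as $t\downarrow0$ to a function $r_\alpha\in H^1(\RR)$ which vanishes for $x<0$ and equals $c_\alpha x^{\alpha-\frac12}$ for $0<x<\delta$, with
\begin{equation}\label{ca}
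c_\alpha=\frac14(4\alpha+3)^{-\frac12(2\alpha+1)}(2\alpha+1)\int Q .
\end{equation}
\end{theorem}

\begin{remark}
The statement in \cite{MP26} displays the constant $(4\alpha+3)^{-\frac14(2\alpha+1)}(2\alpha+1)\int Q$. This is a misprint: the proof given there also yields \eqref{ca}. Indeed, Section 7 of \cite{MP26} produces the residue $\frac14(2\alpha+1)(\int Q)\,x^{\alpha-1/2}$ and then rescales by $\lambda_0=(4\alpha+3)^{\nu/(1-3\nu)}$, which multiplies the coefficient by $\lambda_0^\alpha=(4\alpha+3)^{-\frac12(2\alpha+1)}$. By scaling, any other coefficient $c>0$ is also attained, with the scale $(c/c_\alpha)^{2/(4\alpha+3)}t^\nu$ in place of $t^\nu$.
\end{remark}

\begin{remark}
We never need $\delta$ to be small. The proof also describes the solution up to an error tending to zero in $H^1$; see Remark~\ref{rk:end}. Like the proof in \cite{MP26}, it gives no information on stability or on the range $\nu\le\frac37$.
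\end{remark}

\subsection{Sketch of the proof}
Let $y=(x-\sigma(t))/\lambda(t)$. Our approximate solution is
\[
v=\lambda^{-1/2}Q(y)+A(y)\Theta(t,x),
\]
where $A$ is an odd function with $A(\pm\infty)=\pm1$ and $\Theta$ is the function $r_\alpha$ cut off near $x=0$. Thus the soliton reverses the sign of the background as it runs over it. Formally, the conservation of $\int u$ gives $\lambda^{1/2}\int Q=2\int_0^\sigma r_\alpha$. Together with $\sigma'=\lambda^{-2}$ and \eqref{ca}, this leads to $\lambda=t^\nu$.

The function $v$ is the first order part of the profiles in \cite{MP24,MP26}. The proof in \cite{MP26} has three further components. The residue is evolved by the nonlinear flow and estimated locally in $H^5$, the profile is expanded to third order, and an additional parameter $b$ with its own profile is modulated. None of these is needed here, for the following reasons.

First, we estimate $g=u-v$ by a functional which controls the full $H^1$ norm in the original variables. In soliton variables, let $h=t^{3\nu-1}$ be the size of the background at the soliton. The local error of $v$ is $O(h^2)$. After absorption by the virial term, it contributes $\lambda^{-5}h^4$ to the time derivative of the functional. This is integrable at $t=0$ exactly when $\alpha>1$, so no higher order profile is required.

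Second, freezing the residue creates an error whose norm is integrable in time, again because $\alpha>1$. So there is no need to evolve the residue.

Third, let $\e$ be the rescaled form of $g$. Once $g$ is bounded in $H^1$, the conservation of energy gives $\int\e Q=O(h^2)$. Coercivity requires no more than this, so the parameter $b$ can be dropped.

Sections \ref{S2} and \ref{S3} define $v$ and compute its error. Section \ref{S4} contains the modulation estimates, Section \ref{S5} the bootstrap, and Section \ref{S6} the energy estimate. In Section \ref{S7} we pass to the limit.

\subsection{Related results}
The tools we combine come from earlier work. The corrector $A$ and the mechanism which selects the rate are due to Martel and Pilod \cite{MP24,MP26}; in \cite{MP24} the background is also frozen. Our functional is a variant of the energy-virial functional of \cite{MMR1}, with the same orthogonality conditions, but with no weight on the gradient, as in \cite{MMT}. The virial inequality is from \cite{MM00}, and the use of the energy to control $\int\e Q$ goes back to \cite{Me01,MM02}. The construction by compactness from the singular time follows \cite{Me90,Ma05,RS}. The favorable sign of the scaling term in this direction of time is also used in \cite{MP24,MP26}. For energy critical waves, blowup with a prescribed residue was obtained by energy methods in \cite{Je}.

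\subsection{Notation}
We write $(\cdot,\cdot)$ for the $L^2$ scalar product and set
\[
\cL=-\partial_y^2+1-5Q^4,\qquad \Lambda=\tfrac12+y\partial_y,\qquad m_0=\tfrac14\textstyle\int Q,\qquad \omega(y)=e^{-|y|/2}.
\]
The space $\cY$ consists of the smooth functions whose derivatives of each order are bounded by a polynomial times $e^{-|y|}$. We fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

The assumption on $\nu$ means that $\alpha>1$. Let
\[
\beta=\frac1{4\alpha+3}<\frac17,\qquad \kappa=(\alpha-1)\beta>0,\qquad \rho=t^\beta,\qquad h=\rho^{2\alpha}.
\]
Then $\nu=(2\alpha+1)\beta$ and $1-2\nu=\beta$. For $0<t<1$ we have
\begin{equation}\label{powers}
t^\nu=\rho h,\qquad t^{3\nu}=th,\qquad h^2\le t^\nu\le h\le t^\kappa,\qquad t^{-5\nu}h^4=t^{2\kappa-1}.
\end{equation}
Constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $\alpha$ and $\delta$. In particular, they do not depend on the index $n$ or on the parameter $B$ introduced below. We always take $0<t\le T_0$, where $T_0$ is small depending on $\alpha$, $\delta$ and $B$.

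\section{The blowup residue}\label{S2}
Set $r_\alpha(x)=c_\alpha x^{\alpha-1/2}(1-\chi(x/\delta))$ for $x>0$ and $r_\alpha(x)=0$ for $x\le0$. Since $\alpha>1$, we have $r_\alpha\in H^1$. The $L^2$ norm of $r_\alpha$ is $\delta^\alpha$ times a constant depending only on $\alpha$. Define
\[
\Theta(t,x)=\chi(x/\rho)\,r_\alpha(x),\qquad F=\Theta_t+F_0,\qquad F_0=(\Theta_{xx}+\Theta^5)_x .
\]

\begin{lemma}\label{le:res}
The function $\Theta$ is smooth, $\Theta_t$ is supported in $\rho\le x\le2\rho$, and
\begin{gather}
|\partial_x^k\Theta|\lesssim x^{\alpha-\frac12-k}\,\mathbf 1_{[\rho,2\delta]}(x)\qquad(0\le k\le4),\label{Th1}\\
\|\Theta\|_{H^1}\lesssim1,\qquad \|\Theta_x\|_{L^\infty}\lesssim\rho^{-1},\qquad \|F_0\|_{L^2}+\rho\|\partial_xF_0\|_{L^2}\lesssim\rho^{-2},\qquad \|\Theta_t\|_{H^1}\lesssim t^{\kappa-1}.\label{Th2}
\end{gather}
\end{lemma}
\begin{proof}
The Leibniz rule gives \eqref{Th1}. Since $x^{\alpha-3/2}\in L^2(0,2\delta)$, it follows that $\|\partial_x^k\Theta\|_{L^2}\lesssim\rho^{1-k}$ for $1\le k\le4$, and the first three bounds in \eqref{Th2} follow. Finally, $\Theta_t=-\beta t^{-1}(x/\rho)\chi'(x/\rho)r_\alpha$, so that $\|\Theta_t\|_{H^1}\lesssim t^{-1}\rho^{\alpha-1}=t^{\kappa-1}$.
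\end{proof}

\section{The blowup profile}\label{S3}

\subsection{The linearized operator}
We quote the following classical facts.

\begin{lemma}\label{le:L}
\begin{enumerate}
\item[(i)] $\cL Q'=0$, $\cL\Lambda Q=-2Q$ and $(Q,\Lambda Q)=0$.
\item[(ii)] If $f\in\cY$ is odd and $(f,Q')=0$, then $f=\cL\tilde f$ for some odd $\tilde f\in\cY$.
\item[(iii)] For all $f\in H^1$ orthogonal to $Q$, $\Lambda Q$ and $y\Lambda Q$,
\[
(\cL f,f)\gtrsim\|f\|_{H^1}^2,\qquad
\int\bigl(3f_y^2+f^2-5Q^4f^2+20yQ^3Q'f^2\bigr)\gtrsim\|f\|_{H^1}^2 .
\]
\end{enumerate}
\end{lemma}

For (i), (ii) and the first inequality in (iii), see \cite{We85} and \cite[Lemma 2.1]{MMR1}. The second inequality is the virial estimate of \cite[Proposition 4]{MM00}. It also follows from the localized version \cite[Lemma 3.4]{MMR1} by letting the localization radius tend to infinity.

The next function is, up to a constant factor, the function $A_1$ of \cite{MP24}.

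\begin{lemma}\label{le:A}
There is an odd function $A$ with $A'\in\cY$, $A(\pm\infty)=\pm1$ and $(\cL A)'=-\Lambda Q/m_0$.
\end{lemma}
\begin{proof}
The function $A_0(y)=-m_0^{-1}\int_0^y\Lambda Q$ is odd and tends to $\pm1$ at $\pm\infty$. The function $f=A_0''+5Q^4A_0\in\cY$ is odd, and
\[
(f,Q')=(A_0,Q'''+5Q^4Q')=(A_0,Q')=m_0^{-1}(\Lambda Q,Q)=0 .
\]
Take $A=A_0+\tilde f$ with $\tilde f$ as in Lemma~\ref{le:L}(ii). Then $\cL A=A_0$.
\end{proof}

\subsection{Definition of the profile and error term}
Let $\lambda$ and $\sigma$ be $\cC^1$ functions of $t$ such that
\begin{equation}\label{BS1}
\Bigl|\frac{\lambda}{t^\nu}-1\Bigr|+\Bigl|\frac{\beta\sigma}{\rho}-1\Bigr|\le\frac12 .
\end{equation}
Then $\lambda\approx\rho h$, $3\rho\le\sigma\lesssim\rho$ and $\sigma<\delta$. From now on, $x$ and $y$ are related by $x=\sigma+\lambda y$. We set
\[
q=\lambda^{-1/2}Q(y),\qquad v=q+A(y)\Theta(t,x),\qquad \theta(t,y)=\lambda^{1/2}\Theta(t,x),
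\]
so that $\lambda^{1/2}v=Q+A\theta$. Note that $c_\alpha=m_0\nu\beta^{\alpha-1/2}$. Define
\begin{equation}\label{gamma}
\gamma=\frac{\theta(t,0)}{m_0}=\nu\lambda^{1/2}(\beta\sigma)^{\alpha-1/2}\approx h,\qquad
\vec m=(m_\lambda,m_\sigma)=(\lambda^2\lambda'-\gamma,\ \lambda^2\sigma'-1).
\end{equation}
By \eqref{Th1}, $|\partial_x^k\Theta|\lesssim\rho^{\alpha-\frac12-k}|x/\rho|^\alpha$. Since $|x/\rho|\lesssim1+|y|$, we get, for all $y\in\RR$,
\begin{equation}\label{theta}
|\partial_y^k\theta|\lesssim h^{1+k}(1+|y|)^\alpha\quad(0\le k\le3),\qquad |\theta-m_0\gamma|\lesssim h^2(1+|y|)^{\alpha+1}.
\end{equation}
Using also $\|\theta_y\|_{L^2}=\lambda\|\Theta_x\|_{L^2}\lesssim h$ and $(A,Q)=0$, we obtain
\begin{equation}\label{Ath}
\|\partial_y(A\theta)\|_{L^2}+\|Q^2A\theta\|_{L^2}\lesssim h,\qquad |(A\theta,Q)|\lesssim h^2 .
\end{equation}
With $Y_1=\Lambda Q+yA'\theta$ and $Y_2=Q'+A'\theta$, the chain rule gives
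\begin{equation}\label{dv}
v_t=-\lambda^{-7/2}\bigl[(\gamma+m_\lambda)Y_1+(1+m_\sigma)Y_2\bigr]+A\Theta_t,\qquad
v_x=\lambda^{-3/2}Y_2+A\Theta_x .
\end{equation}

\begin{proposition}\label{pr:err}
The error $\cE=v_t+(v_{xx}+v^5)_x$ satisfies
\begin{equation}\label{err}
\cE=\lambda^{-7/2}\bigl(-m_\lambda\Lambda Q-m_\sigma Q'+\Psi\bigr)+AF,\qquad |\Psi|+|\Psi_y|\lesssim(h^2+h|\vec m|)\,\omega .
\end{equation}
\end{proposition}
\begin{proof}
Expand $\partial_y[(Q+A\theta)_{yy}+(Q+A\theta)^5]$ and add $\lambda^{7/2}v_t$, given by \eqref{dv}. The terms $\pm Q'$ cancel. The terms $A\theta_{yyy}$, $A(\theta^5)_y$ and $\lambda^{7/2}A\Theta_t$ add up to $\lambda^{7/2}AF$. By Lemma~\ref{le:A},
\[
\bigl(A'''-A'+(5Q^4A)'\bigr)\theta=\frac\theta{m_0}\Lambda Q .
\]
This gives the identity in \eqref{err}, with
\begin{align*}
\Psi&=\Bigl(\frac\theta{m_0}-\gamma\Bigr)\Lambda Q-(\gamma+m_\lambda)yA'\theta-m_\sigma A'\theta+(3A''+5Q^4A)\theta_y+3A'\theta_{yy}+A'\theta^5\\
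&\quad+\partial_y\bigl(10Q^3A^2\theta^2+10Q^2A^3\theta^3+5QA^4\theta^4+(A^5-A)\theta^5\bigr).
\end{align*}
Every term has a factor in $\cY$, since $A^5-A\in\cY$. The bound follows from \eqref{theta}.
\end{proof}

\section{Modulation close to the blowup profile}\label{S4}

\subsection{The norm of the error}
For a function $g$ of $x$, we write $\e(y)=\lambda^{1/2}g(x)$. Integrals involving $g$ are taken in $x$, and those involving $\e$ are taken in $y$. Let
\[
N_0=\tfrac16\bigl((v+g)^6-v^6-6v^5g\bigr),\qquad N_1=(v+g)^5-v^5,\qquad N_2=N_1-5v^4g .
\]
Then $\partial_gN_0=N_1$ and $\partial_vN_0=N_2$. Since $|v-q|\le\|A\|_{L^\infty}\|r_\alpha\|_{L^\infty}$, expanding these polynomials shows that there is $K=K(\alpha,\delta)\ge1$ such that, whenever $|g|\le1$,
\begin{equation}\label{NL}
\begin{gathered}
|2N_0-5q^4g^2|\le(K-1)(1+q^3)g^2,\\
|N_1-5q^4g|\lesssim(1+q^3)|g|,\qquad |N_2-10q^3g^2|\lesssim(1+q^2)g^2 .
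\end{gathered}
\end{equation}
For $B\ge4$, to be fixed in Section~\ref{S6}, define the weights
\[
\varphi(y)=1+\tanh(y/B),\qquad \zeta(y)=B\varphi'(y)=\sech^2(y/B),\qquad \Phi(t,x)=K+\lambda^{-2}\varphi(y).
\]
They satisfy $\omega\le\varphi\le2$, $\omega\le\zeta\le\min(1,2\varphi)$ and $1+q^4\lesssim\Phi\lesssim\lambda^{-2}$. We set
\[
\cN(g)^2=\int(g_x^2+\Phi g^2)=K\int g^2+\lambda^{-2}\int(\e_y^2+\varphi\e^2),\qquad
\cD=\int(3\e_y^2+\e^2)\zeta .
\]
Our only bootstrap assumption on $g$ is
\begin{equation}\label{BS2}
\cN(g)\le1 .
\end{equation}
It implies that $|g|\le1$, $\|\e\|_{L^2}\le1$, $|N_1|\lesssim\Phi|g|$, $|N_0|\lesssim\Phi g^2$, and
\begin{equation}\label{loc}
\int\omega(|\e|+|\e_y|)\lesssim\cD^{1/2}\lesssim\lambda .
\end{equation}

\begin{lemma}\label{le:F}
Under \eqref{BS1}, $\cN(AF)\lesssim t^{\kappa-1}$.
\end{lemma}
\begin{proof}
Since $\lambda^{-2}(A')^2\lesssim\Phi$, we have $\cN(AF)\lesssim\cN(F_0)+\cN(\Theta_t)$. By \eqref{Th2},
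\[
\cN(F_0)\lesssim\rho^{-3}+\lambda^{-1}\rho^{-2}\lesssim h/t\le t^{\kappa-1}.
\]
On the support of $\Theta_t$ we have $y\le-\rho/\lambda\le-1/(2h)$, so $\varphi\le2e^{-1/(Bh)}\le\lambda^2$. Hence $\cN(\Theta_t)\lesssim\|\Theta_t\|_{H^1}\lesssim t^{\kappa-1}$.
\end{proof}

\begin{lemma}\label{le:E}
Under \eqref{BS1} and \eqref{BS2}, $|\lambda^2E(v+g)+(\e,Q)|\lesssim h^2$.
\end{lemma}
\begin{proof}
Let $\eta=A\theta+\e$. Since $E(Q)=0$ and $Q''+Q^5=Q$,
\[
\lambda^2E(v+g)=E(Q+\eta)=-(\eta,Q)+O\Bigl(\int\bigl(\eta_y^2+Q^4\eta^2+\eta^6\bigr)\Bigr).
\]
We have $\int\eta^6=\lambda^2\int(A\Theta+g)^6\,dx\lesssim\lambda^2$ and $\int(\e_y^2+Q^4\e^2)\lesssim\lambda^2$. We conclude by \eqref{Ath} and $\lambda\lesssim h$.
\end{proof}

\subsection{Modulation estimates}
Let $u=v+g$ be a solution of \eqref{kdv} with data in every $H^k$. Then
\begin{equation}\label{eqg}
g_t+(g_{xx}+N_1)_x=-\cE .
\end{equation}
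We impose the two orthogonality conditions
\begin{equation}\label{orth}
(\e,\Lambda Q)=(\e,y\Lambda Q)=0 .
\end{equation}
By parity and $(Q,\Lambda Q)=0$,
\begin{equation}\label{gram}
(\Lambda Q,y\Lambda Q)=(Q',\Lambda Q)=0,\qquad (Q',y\Lambda Q)=\|\Lambda Q\|_{L^2}^2 .
\end{equation}

\begin{lemma}\label{le:mod}
Assume that $E(u)=0$ and that \eqref{BS1}, \eqref{BS2}, \eqref{orth} hold on an interval. Then
\begin{equation}\label{mod}
|(\e,Q)|\lesssim h^2,\qquad |\vec m|\lesssim\cD^{1/2}+h^2\lesssim\lambda,\qquad 0<\gamma+m_\lambda\lesssim h .
\end{equation}
\end{lemma}
\begin{proof}
The first bound is Lemma~\ref{le:E}. By \eqref{eqg} and \eqref{err},
\[
\lambda^3\e_t=m_\lambda\Lambda Q+m_\sigma Q'+(\gamma+m_\lambda)\Lambda\e+(1+m_\sigma)\e_y-(\e_{yy}+\lambda^{5/2}N_1)_y-\Psi-\lambda^{7/2}AF .
\]
Here $\lambda^{5/2}|N_1|\lesssim|\e|$. Moreover, by Lemma~\ref{le:F} and \eqref{powers},
\[
\lambda^{7/2}\int\omega|AF|\,dy\lesssim\lambda^3\Bigl(\int\varphi(AF)^2dx\Bigr)^{1/2}\le\lambda^4\cN(AF)\lesssim h^2 .
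\]
Take the scalar product of the equation with $\Lambda Q$ and with $y\Lambda Q$, and move all derivatives onto these functions. By \eqref{orth}, \eqref{gram} and \eqref{loc},
\[
|\vec m|\lesssim(1+|\vec m|)\cD^{1/2}+h|\vec m|+h^2 .
\]
Since $\cD^{1/2}+h$ is small, the second bound follows. The third one follows from $\gamma\approx h$ and $\lambda\approx\rho h$.
\end{proof}

\section{The bootstrap setting}\label{S5}

\subsection{A sequence of solutions of zero energy}
Let $T_n=1/n<T_0$. At $t=T_n$, take $\lambda=T_n^\nu$ and $\sigma=T_n^\beta/\beta$, and consider $g=aq$, that is, $\e=aQ$. This choice satisfies \eqref{orth}, and $\cN(g)\lesssim|a|/\lambda$. By Lemma~\ref{le:E}, for a large fixed constant $C$, the energy $E(v+aq)$ takes opposite signs at $a=\pm Ch^2$. Hence $E(v+a_nq)=0$ for some $a_n=O(h^2)$.

Let $u_n$ be the solution of \eqref{kdv} with $u_n(T_n)=v+a_nq$. Its data lie in every $H^k$, and since $h^2/\lambda\approx\rho^{2\alpha-1}$,
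\begin{equation}\label{init}
E(u_n)=0,\qquad \cN(g(T_n))\lesssim T_n^\kappa .
\end{equation}

\begin{proposition}\label{pr:boot}
There exist $B$ and $T_0$ such that, for all $n>1/T_0$, the solution $u_n$ exists on $[T_n,T_0]$, and there are $\cC^1$ functions $\lambda=\lambda_n$ and $\sigma=\sigma_n$ for which $g=u_n-v$ satisfies \eqref{orth} and
\begin{equation}\label{unif}
\Bigl|\frac{\lambda}{t^\nu}-1\Bigr|+\Bigl|\frac{\beta\sigma}{\rho}-1\Bigr|\lesssim\rho,\qquad \cN(g)^2\lesssim t^\kappa\qquad\text{on }[T_n,T_0].
\end{equation}
\end{proposition}

We first reduce the proposition to an a priori estimate. View $\e$ as a function of $(t,\lambda,\sigma)$. Then $\lambda\partial_\lambda\e=Y_1+\Lambda\e$ and $\lambda\partial_\sigma\e=Y_2+\e_y$. Wherever \eqref{BS1} and \eqref{BS2} hold, \eqref{theta}, \eqref{loc} and \eqref{gram} show that the Jacobian matrix of \eqref{orth} in $(\lambda,\sigma)$ is $\lambda^{-1}(\|\Lambda Q\|_{L^2}^2\mathrm{Id}+O(h))$. By the implicit function theorem, \eqref{orth} then determines $(\lambda,\sigma)$ locally as a $\cC^1$ function of $t$.

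Let $T_n^\star\in(T_n,T_0]$ be the supremum of the times up to which $u_n$ and these functions exist and satisfy \eqref{BS1}, \eqref{BS2} and \eqref{orth}. On $[T_n,T_n^\star)$, the solution is bounded in $H^1$, and $\lambda'$, $\sigma'$ are bounded by \eqref{mod}. So $u_n$, $\lambda$ and $\sigma$ extend to $I=[T_n,T_n^\star]$.

It suffices to prove \eqref{unif} on $I$. Indeed, for $T_0$ small, \eqref{BS1} and \eqref{BS2} are then strict at $T_n^\star$, and (C1) and the implicit function theorem force $T_n^\star=T_0$. We work on $I$ until the end of Section~\ref{S6}.

\subsection{Closing the parameter estimates}
Let $p=\beta\sigma\approx\rho$. By \eqref{gamma} and \eqref{mod},
\[
\frac d{dt}\bigl(\lambda^{1/2}-p^{\alpha+1/2}\bigr)=\frac12\lambda^{-5/2}(m_\lambda-\gamma m_\sigma)=O(t^{-3\nu/2}).
\]
The function in parentheses vanishes at $T_n$, so it is $O(t^{1-3\nu/2})=O(t^{\nu/2}\rho)$. Thus $\lambda=p^{2\alpha+1}(1+O(\rho))$, and
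\[
\frac d{dt}\,p^{4\alpha+3}=p^{4\alpha+2}\lambda^{-2}(1+m_\sigma)=1+O(\rho).
\]
Since $p^{4\alpha+3}=t$ at $t=T_n$, we get $p=\rho(1+O(\rho))$ and then $\lambda=t^\nu(1+O(\rho))$. This is the first estimate in \eqref{unif}.

\section{Energy estimates}\label{S6}

\subsection{Localized coercivity}
Set
\[
\cV(\e)=\int(3\e_y^2+\e^2-5Q^4\e^2)\zeta+20B\int(\varphi-1)Q^3Q'\e^2 .
\]

\begin{lemma}\label{le:coer}
There are universal constants $\mu,C,B_0>0$ such that, for $B\ge B_0$ and all $\e\in H^1$ satisfying \eqref{orth},
\begin{align}
\int(\e_y^2+\varphi\e^2-5Q^4\e^2)&\ge\mu\int(\e_y^2+\varphi\e^2)-C(\e,Q)^2,\label{coer1}\\
\cV(\e)&\ge\mu\cD-C(\e,Q)^2 .\label{coer2}
\end{align}
\end{lemma}
\begin{proof}
Both left-hand sides have the form $H_B(\e)+\int V_B\e^2$, where $H_B(\e)$ is the quantity multiplied by $\mu$ on the right. The coefficients of $H_B$ are at least $\omega$, and $|V_B|\lesssim e^{-|y|}$. As $B\to\infty$, all coefficients converge locally uniformly, and the limit $H_\infty(f)+\int V_\infty f^2$ is one of the two forms in Lemma~\ref{le:L}(iii). Splitting off the component of $f$ along $Q$, we find $\mu\in(0,\frac12)$ and $C$ such that, for all $f\in H^1$ satisfying \eqref{orth},
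\begin{equation}\label{lim}
\int V_\infty f^2+C(f,Q)^2\ge(2\mu-1)H_\infty(f).
\end{equation}
If the claim failed for these constants along a sequence $B_k\to\infty$, there would be functions $f_k$ satisfying \eqref{orth}, with $H_{B_k}(f_k)=1$ and $\int V_{B_k}f_k^2+C(f_k,Q)^2<\mu-1$. A subsequence converges, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, to some $f$ with $H_\infty(f)\le1$. Since $\int\omega f_k^2\le1$, the potential terms and the scalar products pass to the limit. Then \eqref{lim} gives $\mu-1\ge2\mu-1$, a contradiction.
\end{proof}

\subsection{The energy-virial functional}
Define
\[
\cF=\int\bigl(g_x^2+\Phi g^2-2N_0\bigr).
\]

\begin{proposition}\label{pr:F}
There is $B=B(\alpha,\delta)$ such that, for $T_0$ small, the following hold on $I$.
\begin{enumerate}
\item[(i)] \emph{Coercivity.} $|\cF|\lesssim\cN(g)^2\lesssim\cF+t^\kappa$.
\item[(ii)] \emph{Time variation.} $\dfrac{d\cF}{dt}\lesssim t^{\kappa-1}$.
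\end{enumerate}
\end{proposition}

\begin{proof}
(i) The first inequality follows from $|N_0|\lesssim\Phi g^2$. By the choice of $K$ in \eqref{NL},
\[
\cF\ge\int g^2+\lambda^{-2}\int\bigl(\e_y^2+\varphi\e^2-5Q^4\e^2-K\lambda^{1/2}Q^3\e^2\bigr).
\]
For $T_0$ small, $K\lambda^{1/2}Q^3\le\frac\mu2\varphi$. We conclude by \eqref{coer1}, since $\lambda^{-2}(\e,Q)^2\lesssim\lambda^{-2}h^4\lesssim t^\kappa$.

\smallskip
(ii) Let $G=-g_{xx}-N_1+\Phi g$. Then
\[
\frac{d\cF}{dt}=2\int g_tG+\int\Phi_tg^2-2\int v_tN_2 .
\]
We insert \eqref{eqg}. The term $\int(g_{xx}+N_1)_x(g_{xx}+N_1)$ vanishes. Integrating by parts and using $\partial_xN_0=N_1g_x+N_2v_x$, we have
\begin{align*}
-2\int g_{xxx}\Phi g&=-3\int\Phi_xg_x^2+\int\Phi_{xxx}g^2,\\
-2\int(N_1)_x\Phi g&=2\int\Phi_x(N_1g-N_0)-2\int\Phi v_xN_2 .
\end{align*}
Therefore $\frac{d\cF}{dt}=J_1+J_2+J_3+J_4$, where
\begin{align*}
J_1&=-3\int\Phi_xg_x^2+\int(\Phi_t+\Phi_{xxx})g^2,&
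J_2&=2\int\Phi_x(N_1g-N_0),\\
J_3&=-2\int(v_t+\Phi v_x)N_2,&
J_4&=-2\int\cE G .
\end{align*}
We show that $\lambda^5(J_1+J_2+J_3+J_4)\le-B^{-1}\cV(\e)+O(\mathcal R)$, with
\[
\mathcal R=(B^{-3}+h^{1/2})\cD+h^2\cD^{1/2}+h^4+\lambda^5t^{\kappa-1}.
\]
The bounds \eqref{loc}, \eqref{mod} and $\lambda\lesssim h$ are used throughout.

\smallskip
\noindent\emph{Estimate for $J_1$.} We have $\Phi_x=\lambda^{-3}\zeta/B$ and
\[
\lambda^5(\Phi_t+\Phi_{xxx})=-(\gamma+m_\lambda)(2\varphi+y\varphi')-(1+m_\sigma)\frac\zeta B+\varphi''' .
\]
The term $-2(\gamma+m_\lambda)\varphi$ is negative, and we discard it. Next, $|\varphi'''|\le4B^{-3}\zeta$. Considering separately $|y|\le h^{-1/2}$ and $|y|\ge h^{-1/2}$, we see that $h|y|\varphi'\le h^{1/2}\zeta+h^4$ for $T_0$ small. Since $\|\e\|_{L^2}\le1$,
\[
\lambda^5J_1\le-\frac1B\int(3\e_y^2+\e^2)\zeta+O(\mathcal R).
\]

\noindent\emph{Estimate for $J_2$.} By \eqref{NL}, $2(N_1g-N_0)=\lambda^{-2}(5Q^4+O(\lambda^{1/2}))g^2$. Hence
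\[
\lambda^5J_2=\frac5B\int Q^4\e^2\zeta+O(\mathcal R).
\]

\noindent\emph{Estimate for $J_3$.} By \eqref{dv}, \eqref{theta} and $\lambda^2\Phi=\varphi+K\lambda^2$,
\[
v_t+\Phi v_x=\lambda^{-7/2}\bigl[(\varphi-1)Q'+O(h\omega)\bigr]+A(\Theta_t+\Phi\Theta_x).
\]
Since $N_2=\lambda^{-3/2}(10Q^3+O(\lambda^{1/2}))g^2$, the bracket contributes
\[
-20\int(\varphi-1)Q^3Q'\e^2+O(h^{1/2}\cD)
\]
to $\lambda^5J_3$. For the remaining part, we use $|N_2|\lesssim(1+q^3)g^2\lesssim\Phi g^2$ and \eqref{BS2}:
\[
\int|\Theta_t+\Phi\Theta_x||N_2|\lesssim\|\Theta_t\|_{L^\infty}+\|(1+q^3)\Theta_x\|_{L^\infty}\lesssim t^{\kappa-1}+\rho^{-1}+\lambda^{-3}h^2\lesssim t^{\kappa-1}.
\]
Here we used \eqref{Th2}, the identity $q^3\Theta_x=\lambda^{-3}Q^3\theta_y$, \eqref{theta} and \eqref{powers}. Thus
\[
\lambda^5J_3=-20\int(\varphi-1)Q^3Q'\e^2+O(\mathcal R).
\]

\noindent\emph{Estimate for $J_4$.} We split $\cE$ as in \eqref{err}. One integration by parts, the bound $|N_1|\lesssim\Phi|g|$ and Lemma~\ref{le:F} give
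\[
\Bigl|\int AFG\,dx\Bigr|\lesssim\cN(AF)\cN(g)\lesssim t^{\kappa-1}.
\]
The other terms contribute $2(m_\lambda\Lambda Q+m_\sigma Q'-\Psi,\widetilde G)$ to $\lambda^5J_4$, where by \eqref{NL}
\[
\widetilde G(y)=\lambda^{5/2}G(x)=\cL\e+(\varphi-1)\e+O(\lambda^{1/2}|\e|).
\]
Since $|\Psi|+|\Psi_y|\lesssim h^2\omega$, one integration by parts gives $|(\Psi,\widetilde G)|\lesssim h^2\cD^{1/2}$. By Lemma~\ref{le:L}(i) and \eqref{orth},
\[
(\Lambda Q,\cL\e)=-2(\e,Q),\qquad (Q',\cL\e)=(y\Lambda Q,\e)=0,\qquad (yQ',\e)=-\tfrac12(\e,Q).
\]
As $|\varphi-1-y/B|\le|y|^3/B^3$ and $|(\e,Q)|\lesssim h^2$, it follows that
\[
|(\Lambda Q,\widetilde G)|+|(Q',\widetilde G)|\lesssim(B^{-3}+h^{1/2})\cD^{1/2}+h^2 .
\]
Multiplying by $|\vec m|\lesssim\cD^{1/2}+h^2$, we obtain $\lambda^5J_4=O(\mathcal R)$.

\smallskip
\noindent\emph{Conclusion.} We add the four estimates and apply \eqref{coer2} and \eqref{mod}. For a constant $C$ independent of $B$,
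\[
\lambda^5\frac{d\cF}{dt}\le-\frac\mu B\cD+C\bigl[(B^{-3}+h^{1/2})\cD+h^2\cD^{1/2}+h^4+\lambda^5t^{\kappa-1}\bigr].
\]
Fix $B\ge\max(4,B_0)$ so that $CB^{-2}\le\mu/4$. From now on, constants may depend on $B$. Take $T_0$ so small that $Ch^{1/2}\le\mu/(4B)$. By Young's inequality and \eqref{powers},
\[
\frac{d\cF}{dt}\lesssim\lambda^{-5}h^4+t^{\kappa-1}\lesssim t^{2\kappa-1}+t^{\kappa-1},
\]
which proves (ii).
\end{proof}

\subsection{Closing the energy estimate}
Since $\kappa>0$, integrating (ii) from $T_n$ and using \eqref{init} gives $\cF(t)\lesssim t^\kappa$. Then (i) gives $\cN(g(t))^2\lesssim t^\kappa$ on $I$. This is the second estimate in \eqref{unif}, and the proof of Proposition~\ref{pr:boot} is complete.

\section{Proof of the main result}\label{S7}

\subsection{Uniform estimates}
For $t\in[T_n,T_0]$, write
\[
r_n=u_n-t^{-\nu/2}Q\Bigl(\frac{x-\sigma_n}{t^\nu}\Bigr)
=\Bigl[q-t^{-\nu/2}Q\Bigl(\frac{x-\sigma_n}{t^\nu}\Bigr)\Bigr]+A(y)\Theta+g .
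\]
By \eqref{unif}, the bracket is $O(\rho)$ in $L^2$ and its derivative is $O(\rho t^{-\nu})$ in $L^2$, while $\|g\|_{H^1}\lesssim t^{\kappa/2}$. By \eqref{Ath}, $t^\nu\|\partial_x(A\Theta)\|_{L^2}\lesssim h$. Since $\Theta=r_\alpha$ for $x\ge\sigma_n$, \eqref{theta} gives
\[
\|A\Theta-r_\alpha\|_{L^2}\lesssim\|r_\alpha\|_{L^2(0,\sigma_n)}+\|(A-1)\theta\|_{L^2(y>0)}\lesssim\rho^\alpha+h .
\]
Therefore, uniformly in $n$,
\begin{equation}\label{final}
\|r_n(t)-r_\alpha\|_{L^2}+t^\nu\|\partial_xr_n(t)\|_{L^2}\lesssim t^\beta+t^{\kappa/2},\qquad |\sigma_n(t)|\lesssim t^\beta .
\end{equation}
In particular, $\|u_n(t)\|_{L^2}\lesssim1$ and $\|\partial_xu_n(t)\|_{L^2}\lesssim t^{-\nu}$.

\subsection{Passing to the limit}
Let $R\ge1$ and $\phi(x)=\chi(|x|/R)$. By \eqref{kdv} and the inequality $\|f\|_{L^6}^6\le\|f\|_{L^2}^4\|f_x\|_{L^2}^2$,
\[
\frac d{dt}\int u_n^2\phi=\int\Bigl(\frac53u_n^6-3(\partial_xu_n)^2\Bigr)\phi'+\int u_n^2\phi'''\lesssim\frac{t^{-2\nu}}R .
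\]
Since $2\nu<1$, we obtain
\[
\int_{|x|>2R}u_n^2(T_0)\le\int_{|x|>R}u_n^2(T_n)+\frac CR .
\]
For $|x|>2\delta$ we have $u_n(T_n)=(1+a_n)q$, so the right-hand side tends to $0$ as $R\to\infty$, uniformly in $n$. The sequence $u_n(T_0)$ is also bounded in $H^1$. Hence a subsequence converges in $L^2$ to some $u_0\in H^1$. By \eqref{mod} and Ascoli's theorem, we may also assume that $(\lambda_n,\sigma_n)\to(\lambda,\sigma)$ locally uniformly on $(0,T_0]$.

Let $u$ be the maximal solution of \eqref{kdv} with $u(T_0)=u_0$. For every $t\in(0,T_0]$ in its lifespan, (C2) gives $u_n(t)\to u(t)$ in $L^2$, hence weakly in $H^1$. Thus $\|u(t)\|_{H^1}\lesssim t^{-\nu}$, and by (C1) the solution exists on all of $(0,T_0]$.

By weak lower semicontinuity, \eqref{final} holds for $\sigma$ and $r=u-t^{-\nu/2}Q((x-\sigma)/t^\nu)$. This gives all the limits stated in Theorem~\ref{th}. Finally, after decreasing $T_0$, we have $\|r(t)\|_{L^2}\le2\|r_\alpha\|_{L^2}=C_\alpha\delta^\alpha$ on $(0,T_0]$. The theorem is proved. \qed

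\begin{remark}\label{rk:end}
Passing to the weak limit in the second estimate of \eqref{unif} also gives
\[
\Bigl\|u(t)-\lambda^{-1/2}Q\Bigl(\frac{x-\sigma}\lambda\Bigr)-A\Bigl(\frac{x-\sigma}\lambda\Bigr)\Theta(t)\Bigr\|_{H^1}\lesssim t^{\kappa/2}.
\]
Since $\|\Theta(t)-r_\alpha\|_{H^1}\lesssim t^\kappa$ and $\Theta=r_\alpha$ for $x\ge2\rho$, where $2\rho\le\sigma-\rho$, one may replace $\Theta(t)$ by $r_\alpha$ in this estimate.
\end{remark}

\end{document}
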